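\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\reg}{\operatorname{reg}}
\let\mc\mathcal

\title{Semiparametric efficiency of higher-order moments in structural VARs with more shocks than variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when GMM with higher-order moments is efficient among all regular estimators of a structural VAR. There are $n$ variables and $m\ge n$ shocks, which are only mean independent and may share volatility. If the impact vectors cannot be split into two groups that both fail to span $\R^n$, then every valid moment function is a polynomial of degree at most $3n-2$, and ordinary two-step GMM attains the semiparametric efficiency bound. This is the generic case once $m\ge 2n-1$. If a split exists, moments of any fixed order can be arbitrarily inefficient. For every impact matrix we construct a finite system of conditional moment restrictions on observables, and an estimator based on it that attains the bound under Gaussian-type and Student-type tails. In a generic four-variable SVAR with idiosyncratic errors, moments up to order four are exactly efficient.
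\end{abstract}

\section{Introduction}

Two assumptions behind the statistical identification of structural vector autoregressions (SVARs) are hard to defend in macroeconomic data. One is independence of the shocks, which excludes common volatility \citep{MPQ}. It can be weakened to mean independence without giving up identification \citep{MZ,RSZ}. The other is that there are exactly as many shocks as variables. It fails as soon as the innovations contain idiosyncratic errors, as in the factor SVAR of \citet{Kor}. Higher-order moments are a natural tool in both situations, because they require no model for the distribution of the shocks.

It is much less clear whether this tool is efficient. \citet{KW} show how to weight a given list of second- to fourth-order conditions optimally, and find in simulations that the resulting generalized method of moments (GMM) estimator competes with likelihood methods. Two questions remain. First, what are \emph{all} the moment conditions that mean independence implies? With more shocks than variables the shocks cannot be computed from the data, so the assumption does not directly restrict any observable. Second, can another estimator do better than GMM? In the square model with independent shocks it can, because the efficient score depends on the unknown densities \citep{CB,HLM}. One might expect a finite list of moments to be a compromise in general.

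This paper answers both questions and shows that this expectation is wrong for a large class of models. The dividing line is a geometric property of the impact matrix.

Our first contribution concerns impact matrices whose columns cannot be divided into two groups that both fail to span $\R^n$. We prove that exactly in this case the valid moment functions form a finite-dimensional space. They are then polynomials of degree at most $3n-2$, and linear algebra finds all of them. The efficient score is thus a polynomial whatever the shock density is, and no regular estimator improves on two-step GMM.

Our second contribution covers every impact matrix. We construct finitely many conditional moment restrictions on the VAR innovations, with polynomial residuals of degree at most $n+2m$. They generate all square-integrable valid moment functions when the innovations have Gaussian-type or Student-type tails. A single regularized GMM estimator attains the semiparametric bound in all these cases. For any other density dominated by a Student-type tail, its variance is the limit of the bounds under vanishing contamination. We also show that when a split exists, the loss from using moments of fixed order is unbounded.

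As an application, we add an idiosyncratic error to each equation of an SVAR with $n$ structural shocks. However small these errors are, finitely many moments become fully efficient. With four variables, the dimension of the oil-market model in \citet{KW}, the required order is at most four.

Earlier work on models with more components than observables mostly assumes independence. This includes the identification results of \citet{WS}, the moment estimators of \citet{Geary}, \citet{EW} and \citet{BR}, and the efficient estimator of \citet{BRi} for normal measurement errors. \citet{BBE} show that GMM is efficient to leading order in parametric latent models as Gaussian noise becomes dominant. Our result is exact, at any noise level and with an unknown distribution. The bound of \citet{Cham} requires restrictions on observables, which are available from the outset only if $m=n$. \citet{Sch} eliminates latent variables from general moment conditions by simulation. The view of valid moments as functions orthogonal to all nuisance directions is that of functional differencing \citep{Bon,BDG}, and our task is to solve the resulting equation. We are not aware of an earlier solution, or of an efficiency bound, for $m>n$ under mean independence.

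Section~\ref{sec:model} sets up the model. Section~\ref{sec:complete} characterizes its moment conditions, and Section~\ref{sec:eff} derives the bound and the estimator. Section~\ref{sec:app} treats idiosyncratic errors, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\section{SVARs with more shocks than variables}\label{sec:model}

Let $y_t\in\R^n$, $n\ge2$, follow
\begin{equation}\label{eq:var}
y_t=A_1y_{t-1}+\dots+A_py_{t-p}+u_t,\qquad u_t=B(\beta_0)\varepsilon_t,\qquad \varepsilon_t\in\R^m .
\end{equation}
The map $\beta\mapsto B(\beta)$ is known and incorporates the scale normalization and any zero restrictions. We write $B=(b_1,\dots,b_m)$ for $B(\beta_0)$ and $[m]=\{1,\dots,m\}$. With $p=0$, the model covers cross-sectional factor and measurement error models.

\begin{assumption}\label{ass:base}\
\begin{enumerate}[label=(\roman*)]
\item The VAR is stable and $(y_t)$ is stationary. The map $B(\cdot)$ is smooth, and $B$ has rank $n$ and no zero column.
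\item The shocks are iid over time, have finite variance, and are mean independent: $\E[\varepsilon_{i,t}\mid\varepsilon_{-i,t}]=0$ for all $i$.
\item Their joint density $f$ is positive and continuously differentiable, and $\int(1+|e|^2)|\nabla f|^2/f\,de<\infty$.
\end{enumerate}
\end{assumption}

The density $f$ is otherwise unknown. In particular, the volatilities of the shocks may be dependent in any way. We denote the density of $u_t$ by $f_u$, write $L^2$ for $L^2(f_u)$, and drop time indices where possible.

A locally integrable function $h$ on $\R^n$ is \emph{valid} if $\E[h(B\varepsilon)]=0$ for every mean independent $\varepsilon$ with a smooth, compactly supported density. This is a minimal requirement. Mixing such a density with $f$ gives a member of the model, so any function that has mean zero throughout the model is valid. Let $\mc H$ be the space of valid functions in $L^2$.

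Some valid functions are easy to find. For a set $S\subseteq[m]$ of shocks, define
\begin{align*}
H_S&=\{\text{polynomials } q:\ \text{each monomial of } q(Be)\text{ is linear in some } e_i,\ i\in S\},\\
F_S&=\{x\in\R^n:\ b_i'x=0\text{ for all } i\in S\},
\end{align*}
where linear means that the exponent equals one. Let $P_S$ be the orthogonal projection on $F_S$. Since $P_Su$ does not involve the shocks in $S$, mean independence gives
\begin{equation}\label{eq:cmr}
\E[q(u_t)\mid P_Su_t]=0,\qquad q\in H_S,\quad S\subseteq[m],
\end{equation}
whenever the moments exist. In each degree, $H_S$ is the null space of a matrix whose entries are polynomials in $B$. The space $H:=H_{[m]}$ collects the unconditional conditions. For $m=n$ it contains the familiar covariance, coskewness and asymmetric cokurtosis conditions. In the one-factor model $u_i=\lambda_i\xi+e_i$, the choice $S=\{e_1,e_2\}$ gives the instrumental variable restriction $\E[\lambda_2u_1-\lambda_1u_2\mid u_3,\dots,u_n]=0$.

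\section{A complete set of moment conditions}\label{sec:complete}

We now ask whether \eqref{eq:cmr} misses anything. The answer is simplest under a condition known from phase retrieval \citep{BCE}.

\medskip\noindent\textbf{Complement property.} \emph{For every $S\subseteq[m]$, at least one of $\{b_i:i\in S\}$ and $\{b_i:i\notin S\}$ spans $\R^n$.}
\medskip

The property fails if $m\le 2n-2$. It holds if $m\ge2n-1$ and any $n$ columns are linearly independent.

\begin{theorem}\label{thm:finite}
The space of valid functions is finite-dimensional if and only if $B$ has the complement property. In that case it equals $H$, and every element of $H$ has degree at most $3n-2$.
\end{theorem}

The theorem imposes no smoothness or growth condition on $h$. Under the complement property there is no nonzero bounded moment function, and none can be built from a non-polynomial density score.\footnote{Common volatility is not the cause. If one also imposes $\E[\varepsilon_i^2\mid\varepsilon_{-i}]=1$, the proof gives polynomials of degree at most $5n-3$; see the remark following it.}

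For a general impact matrix, set
\[
D=n+2m .
\]
All statements below also hold for any smaller $D\ge2$ for which the conclusion of Lemma~\ref{lem:alg} is true. Under the complement property, this means any $D\ge2$ that bounds the degrees in $H$. When $\E|u|^{2D}<\infty$, let $\mc G$ be the closed span in $L^2$ of
\begin{equation}\label{eq:G}
q(u)\cos(x'u),\quad q(u)\sin(x'u),\qquad q\in H_S,\ \ \deg q\le D,\ \ x\in F_S,\ \ S\subseteq[m].
\end{equation}
These functions express finitely many of the restrictions \eqref{eq:cmr}, and $\mc G\subseteq\mc H$. We consider two classes of tails, where $\asymp$ means that the ratio is bounded away from zero and infinity.

\begin{enumerate}
\item[(G)] $f_u\asymp e^{-V}$ with $V\in C^1$, $|\nabla V(u)|\le C(1+|u|)$ and $u'\nabla V(u)\ge c|u|^2-C|u|$ for some $c,C>0$.
\item[(T)] $f_u(u)\asymp(1+|u|)^{-n-\nu}$ for some $\nu>2D$.
\end{enumerate}

Class (G) contains all finite mixtures of nonsingular normals. It thus covers the distributions used by \citet{FS}, also after multiplication by a positive common volatility with finitely many states. Class (T) contains these mixtures when the common variance is inverse gamma with shape $\nu/2$.

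\begin{theorem}\label{thm:general}
Let $B$ be any matrix as in Assumption~\ref{ass:base}. Under (G) or (T), $\mc H=\mc G$. Under (G), the polynomials $H$ are also dense in $\mc H$.
\end{theorem}

Thus an assumption on $m$ unobservable shocks reduces to an explicit finite system on the $n$ innovations. With Gaussian-type tails, higher-order moments alone suffice if their order is allowed to grow.

\section{Semiparametric efficiency of the SVAR-GMM estimator}\label{sec:eff}

We compute the bound conditionally on the presample and as if the VAR slopes were known. This can only lower it, and our estimator will not use that knowledge. Let
\[
\mc K=\Big\{k\in C_c^\infty(\R^m):\ \int e_i\,k(e)\,de_i=0\ \text{ for all } i\text{ and all } e_{-i}\Big\}.
\]
We use the submodels with impact matrix $B(\beta)$ and density $f+\sum_{j=1}^J\tau_jk_j$, where $k_j\in\mc K$ and $\int k_j=0$. An estimator is regular if its limit distribution is the same along all $T^{-1/2}$-sequences in these submodels. Let $\psi(u)$ be the score of $u$ for $\beta$ when $f$ is known, and let $\Pi$ denote orthogonal projection in $L^2$.

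\begin{proposition}\label{prop:bound}
Under Assumption~\ref{ass:base}, the efficient score for $\beta$ is $\psi^*=\Pi_{\mc H+\R}\,\psi$. If $\mc I^*=\E[\psi^*\psi^{*\prime}]$ is nonsingular, the limit distribution of any regular estimator is a convolution with $\mc N(0,\mc I^{*-1})$. If $\mc I^*$ is singular, no regular estimator exists.
\end{proposition}

The information carried by the moments \eqref{eq:G} is
\[
\mc I=\E[(\Pi_{\mc G}\psi)(\Pi_{\mc G}\psi)']\le \mc I^* .
\]
To use it, we list these moments at each $\beta$. Project the monomials of degree at most $D$ orthogonally, in coefficient space, on the part of $H_S(\beta)$ of degree at most $D$. For each resulting polynomial $q$, each $S$ and each $\xi\in\mathbb Q^n$, form
\[
(1+|\xi|)^{-2}q(u,\beta)\cos\{\xi'P_S(\beta)u\}\qquad\text{and}\qquad (1+|\xi|)^{-2}q(u,\beta)\sin\{\xi'P_S(\beta)u\}.
\]
Enumerate these functions and multiply the $j$th by $2^{-j}$. This defines $g(u,\beta)\in\ell^2$.

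\begin{assumption}\label{ass:gmm}\
\begin{enumerate}[label=(\roman*)]
\item $\E|\varepsilon_t|^{2D+\eta}<\infty$ for some $\eta\in(0,1]$.
\item $\beta_0$ is interior to a compact set $\mathbb B$. For each $S$, the dimensions of $F_S(\beta)$ and of $\{q\in H_S(\beta):\deg q\le D\}$ are constant on a neighborhood of $\mathbb B$.
\item $\beta_0$ is the only zero of $\E[g(u_t,\beta)]$ in $\mathbb B$, and $\mc I$ is nonsingular.
\end{enumerate}
\end{assumption}

The dimensions in (ii) are locally constant on an open dense set of parameters. Part (iii) consists of the usual identification and rank conditions.

Let $\hat u_t$ be the least squares residuals and $\bar g(\beta)=T^{-1}\sum_tg(\hat u_t,\beta)$. Let $\tilde\beta$ minimize $\|\bar g(\beta)\|$ over $\mathbb B$. Put $\hat G=\partial\bar g(\tilde\beta)/\partial\beta'$ and $\hat\Omega=T^{-1}\sum_tg(\hat u_t,\tilde\beta)g(\hat u_t,\tilde\beta)'$. Regularizing the weight in the spirit of \citet{CF0,CF1}, define\footnote{Only the first $T$ coordinates of $g$ need to be computed. The others contribute $O_p(2^{-T})$ to these averages.}
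\begin{equation}\label{eq:est}
\hat\beta=\tilde\beta-(\hat G'\hat W\hat G)^{-1}\hat G'\hat W\bar g(\tilde\beta),\qquad \hat W=(\hat\Omega+\lambda_TI)^{-1},\qquad\lambda_T=1/\log T .
\end{equation}

\begin{theorem}\label{thm:eff}
Under Assumptions~\ref{ass:base} and~\ref{ass:gmm},
\begin{equation}\label{eq:lin}
\sqrt T(\hat\beta-\beta_0)=\mc I^{-1}\frac1{\sqrt T}\sum_{t=1}^T(\Pi_{\mc G}\psi)(u_t)+o_p(1)\ \Rightarrow\ \mc N(0,\mc I^{-1}),
\end{equation}
and $\hat\beta$ is regular. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $B$ has the complement property, then $\mc I=\mc I^*$. Ordinary two-step GMM on a smooth basis of the finite-dimensional space $H(\beta)$ also satisfies \eqref{eq:lin}, and is therefore semiparametrically efficient.
\item For every $B$, we have $\mc I=\mc I^*$ under (G) or (T). Under (G), the information in the polynomial conditions of order at most $r$ increases to $\mc I^*$ as $r\to\infty$.
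\item Suppose only that $f_u(u)\le C(1+|u|)^{-n-\nu}$ for some $\nu>2D$. Let $f_\delta=(1-\delta)f+\delta t_\nu$, where $t_\nu$ is the standard $m$-variate Student density. Then the efficient information at $f_\delta$ converges to $\mc I$ as $\delta\downarrow0$.
\end{enumerate}
\end{theorem}

Part (i) needs no condition on the shape of the tails. Part (iii) covers, for example, exponential tails and independent Student shocks with enough degrees of freedom. It implies that an estimator that is regular at each $f_\delta$ cannot keep an advantage over $\hat\beta$ as $\delta\downarrow0$. Estimating the slopes has no first-order effect in \eqref{eq:lin}, for the reason given by \citet{KW}: the lagged variables have mean zero and are independent of the current shocks.

Part (i) has a converse. If the complement property fails, there are a set $S$ and nonzero vectors $x,w$ such that
\begin{equation}\label{eq:split}
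b_i'x=0\quad(i\in S),\qquad b_j'w=0\quad(j\notin S).
\end{equation}
Let $\dot B$ be the derivative of $B(\beta)$ at $\beta_0$ in a direction $v$. If the directions of the columns are unrestricted, some $v$ satisfies $x'\dot BB'w\ne0$. It suffices to move a column with $b_i'w\neq0$ towards $x$.

\begin{proposition}\label{prop:loss}
Suppose that \eqref{eq:split} holds with $x'\dot BB'w\neq0$. Let $f$ satisfy Assumption~\ref{ass:base} and have independent components with unit variances and all moments finite. For every $r\ge1$ there is a sequence of such densities, all with the same moments as $f$ up to order $2r$, along which $v'\mc Iv\to\infty$.
\end{proposition}

The asymptotic variance of GMM with moments up to order $r$ is constant along this sequence, while the bound for some normalized linear combination of $\beta$ tends to zero.

\section{Application to SVARs with idiosyncratic errors}\label{sec:app}

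Consider $u_t=L\varepsilon^s_t+\varepsilon^e_t$ with $n$ structural shocks and $n$ idiosyncratic errors, all mean independent. Here $B=(L,I_n)$, the matrix $L$ has unit diagonal, and $\beta$ collects its other entries. Generic means outside the zero set of a nonzero polynomial.

\begin{corollary}\label{cor:noise}
Let $n\ge4$, let $L$ be generic, and let Assumptions~\ref{ass:base} and~\ref{ass:gmm}(i) hold. Suppose that every structural shock has nonzero skewness. Then Assumption~\ref{ass:gmm} holds for a small enough $\mathbb B$, and two-step GMM with the conditions in $H$, of order at most $3n-2$, is semiparametrically efficient. For $n=4$, all of these conditions have order at most four.
\end{corollary}

The variances of the errors may be arbitrarily small. Hence any first-order gain of likelihood methods over moments in an SVAR relies on excluding such errors, or on assuming more than mean independence.

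The smallest model with the complement property is the errors-in-variables model $u_1=\xi+e_1$, $u_2=\beta\xi+e_2$ with $\beta\ne0$. The appendix shows that here
\begin{equation}\label{eq:eiv}
H=\spn\{u_1,\ u_2,\ u_1u_2(u_2-\beta u_1)\}.
\end{equation}
Apart from the zero means, the third-moment condition of \citet{Geary} is therefore the only moment condition that survives under mean independence. If $\xi$ is not skewed, Proposition~\ref{prop:bound} rules out regular estimation, however non-Gaussian $\xi$ is.

\section{Conclusion}\label{sec:concl}

When the impact matrix has the complement property, finitely many higher-order moments exhaust the moment conditions of a mean independent SVAR, and optimally weighted GMM is semiparametrically efficient. Otherwise a fixed list can lose almost all information, and a finite system of conditional restrictions takes its place. The results have three limits. The shocks are iid over time. Identification is assumed, and is verified only locally in Section~\ref{sec:app}. Finally, without the complement property and outside (G) and (T), we prove optimality only in the sense of Theorem~\ref{thm:eff}(iii).

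\appendix
\section{Proofs}

Write $\ell_i(x)=b_i'x$. Let $\mc A_S\subseteq\R[x]$ be the graded algebra generated by $\ell_i^2,\ell_i^3$ for $i\in S$ and by $\ell_j$ for $j\notin S$. It is spanned by the products $\ell^a=\prod_i\ell_i^{a_i}$ with $a_i\ne1$ for $i\in S$. Put $\mc A=\mc A_{[m]}$. Under the pairing $\langle q,P\rangle=q(\nabla)P(0)$, the coefficient of $e^a$ in $q(Be)$ is $\langle q,\ell^a\rangle/a!$. Hence $H_S$ and $\mc A_S$ are annihilators of each other in every degree. For $\Psi\in C^D(\R^n)$ consider the condition
\begin{equation}\tag{$C_S$}
q(\nabla)\Psi(x)=0\quad\text{for all } R\subseteq S,\ x\in F_R\text{ and } q\in H_R\text{ with }\deg q\le D .
\end{equation}
A function $s\in L^2$ is orthogonal to $\mc G$ exactly when $\Psi(x)=\E[s(u)e^{\ii x'u}]$ satisfies $(C_{[m]})$. Spaces are complexified where needed.

Let $B_*k$ be the density of the image of $k(e)\,de$ under $B$. The map $B_*$ sends $C_c^\infty(\R^m)$ onto $C_c^\infty(\R^n)$, it satisfies $B_*\partial_ik=\ell_i(\nabla)B_*k$, and $B_*k$ has Fourier transform $\hat k(B'x)$. Any $k\in\mc K$ becomes nonnegative after adding a suitable product of even nonnegative bumps, which lies in $\mc K$. Therefore
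\begin{equation}\label{eq:valid}
h\text{ is valid}\iff\int h\,B_*k=0\ \text{ for all } k\in\mc K .
\end{equation}
Since $f_u$ is bounded below on compact sets, $B_*k/f_u\in L^2$ and $\mc H$ is closed.

For any $r\ge1$ there are $\varphi_0,\dots,\varphi_r\in C_c^\infty(\R)$ with $\int t^b\varphi_a(t)\,dt=1\{a=b\}$ for $a,b\le r$. If no $a_i$ equals one, then $\prod_i\varphi_{a_i}(e_i)\in\mc K$. Testing against these functions shows that the valid polynomials are exactly the elements of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If the complement property fails, take $x,w$ from \eqref{eq:split}. The functions $(w'u)(x'u)^r$, $r\ge0$, are valid and linearly independent.

For the converse, put $\omega_J=\prod_{i\in J}\ell_i^2$. We first show that if $(b_i)_{i\in J}$ is a basis, then
\begin{equation}\label{eq:lift}
\omega_J(\nabla)\,C_c^\infty(\R^n)\subseteq B_*\mc K .
\end{equation}
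Let $\varrho\in C_c^\infty(\R)$ be even with integral one. Given $k\in C_c^\infty(\R^m)$ and $j$, set $c=\int e_jk\,de_j$. Then
\[
k=\{k+\varrho'(e_j)c\}-\partial_j\{\varrho(e_j)c\},
\]
and both functions in braces satisfy the $j$th constraint in the definition of $\mc K$. These operations preserve the constraints for other indices. Applying them to all $j\notin J$ gives $k=\sum_{R\subseteq J^c}(\prod_{j\in R}\partial_j)k_R$, where each $k_R$ satisfies the constraints for all $j\notin J$. Each $b_j$ is a linear combination of $(b_i)_{i\in J}$. We may therefore replace $\partial_j$ by the same combination of $(\partial_i)_{i\in J}$ without changing the image under $B_*$. So $B_*k=B_*\tilde k$, where $\tilde k$ satisfies the constraints for all $j\notin J$. Integration by parts shows that $(\prod_{i\in J}\partial_i^2)\tilde k\in\mc K$, and its image is $\omega_J(\nabla)B_*k$. This proves \eqref{eq:lift}. By \eqref{eq:valid}, a valid $h$ satisfies $\omega_J(\nabla)h=0$ in the sense of distributions.

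Next we show, for $r=0,\dots,n$, that every form of degree $3n-1$ is a sum of terms $\omega_JP$, where $J$ indexes $r$ linearly independent columns. This is trivial for $r=0$. If $r<n$, then $P$ has degree $3n-1-2r\ge n+1$. The columns in $\spn(b_i)_{i\in J}$ do not span $\R^n$, so the remaining columns contain a basis $(b_j)_{j\in J'}$. Write $P$ as a polynomial in the $n$ forms $\ell_j$, $j\in J'$. Each monomial is divisible by some $\ell_j^2$, and $J\cup\{j\}$ is again independent. This completes the induction.

The case $r=n$ shows that all derivatives of $h$ of order $3n-1$ vanish. Thus $h$ is almost everywhere a polynomial of degree at most $3n-2$, and so $h\in H$.
\end{proof}

\noindent\emph{Remark.} Suppose that the constraints $\int(e_i^2-1)k\,de_i=0$ are added to $\mc K$. Take $\varrho$ with second moment one. Subtracting multiples of $\varrho,\varrho',\varrho''$ removes the moments of order $0,1,2$ in $e_j$. This writes $k=k_0+\partial_jk_1+\partial_j^2k_2$ with each $k_a$ satisfying the constraints for $j$. The proof then applies with $\ell_i^3$ in place of $\ell_i^2$, and with forms of degree $3(n-1)+2n+1=5n-2$.

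\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to show that $s\perp\mc G$ implies $s\perp\mc H$. Let $\Psi$ be the Fourier transform of $sf_u$, which satisfies $(C_{[m]})$.

\emph{Case (T).} Let $W^a$ be the $L^2$-Sobolev space of order $a=(n+\nu)/2>n/2+D$. By (T), the map $s\mapsto\Psi$ is an isomorphism from $L^2$ to $W^a(\R^n)$. By Lemma~\ref{lem:sob}, $\Psi$ is a limit in $W^a$ of functions $\hat k(B'x)$, where $k$ is a Schwartz function with $\int e_ik\,de_i=0$ for all $i$. Such a $k$ is a limit of elements of $\mc K$ in the Schwartz topology. To see this, cut it off smoothly and apply the commuting continuous projections $k\mapsto k+\varrho'(e_j)\int e_jk\,de_j$. Hence $s$ is a limit in $L^2$ of functions $B_*k/f_u$ with $k\in\mc K$. These are orthogonal to $\mc H$ by \eqref{eq:valid}.

\emph{Case (G).} Now $\Psi$ is smooth. The spaces $H_R$ are graded and the sets $F_R$ are linear, so each homogeneous Taylor term of $\Psi$ at zero satisfies $(C_{[m]})$. By Lemma~\ref{lem:alg} it lies in $\mc A$. Thus $s\perp H$. We finish the proof of both assertions by showing that $s\perp H$ implies $s\perp h$ for all $h\in\mc H$.

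For $\rho\in[0,1)$, condition (G) gives
\[
V(u)-V(\rho u)\ge(1-\rho)\big(\tfrac c2|u|^2-C|u|\big),\qquad V(\rho u+v)-V(\rho u)\le C(1+|u|+|v|)|v| .
\]
By Young's inequality, with new constants,
\[
f_u(u)/f_u(w)\le C\exp\{-c(1-\rho)|u|^2+C|w-\rho u|^2/(1-\rho)\}.
\]
Let $\kappa_\rho(u,\cdot)$ be the density of $\mc N(\rho u,\sigma^2(1-\rho)BB')$, and put $h_\rho(u)=\int\kappa_\rho(u,w)h(w)\,dw$. For a small fixed $\sigma$,
\begin{equation}\label{eq:ker}
\kappa_\rho(u,w)\sqrt{f_u(u)/f_u(w)}\le C(1-\rho)^{-n/2}\exp\Big\{-c(1-\rho)|u|^2-\frac{c|w-\rho u|^2}{1-\rho}\Big\}.
\end{equation}
We use three properties of $h_\rho$.

First, by \eqref{eq:ker} and the Schur test, the maps $h\mapsto h_\rho$ are uniformly bounded on $L^2$ for $\rho\ge1/2$. They converge to the identity on continuous functions with compact support. So $h_\rho\to h$ in $L^2$ as $\rho\uparrow1$.

Second, for each $\rho_0\in[0,1)$ the exponent in \eqref{eq:ker} is negative definite in $(u,w)$. For complex $\rho$ near $\rho_0$, we have $|\kappa_\rho|\le C\kappa_{\rho_0}\exp\{C|\rho-\rho_0|(|u|^2+|w|^2)\}$. Hence $\rho\mapsto h_\rho\in L^2$ is analytic near $[0,1)$. Its derivatives at $\rho=0$ are polynomials in $u$, because those of $\kappa_\rho$ are.

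Third, $h_\rho$ is valid. Let $\varepsilon$ be mean independent with a density in $C_c^\infty$, and let $\zeta\sim\mc N(0,I_m)$ be independent of it. Then $\E h_\rho(B\varepsilon)=\E h\{B(\rho\varepsilon+\sigma\sqrt{1-\rho}\,\zeta)\}$, and the latter expectation converges absolutely. If the density of each $\zeta_i$ is cut off smoothly and symmetrically, the vector in parentheses is mean independent with a density in $C_c^\infty$, so the expectation is zero. Dominated convergence removes the cutoff.

Since $\mc H$ is closed, the derivatives of $h_\rho$ at zero are valid polynomials and lie in $H$. The analytic function $\rho\mapsto\E[sh_\rho]$ therefore vanishes on $[0,1)$. Letting $\rho\uparrow1$ gives $\E[sh]=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Write $B(\beta)=BM(\beta)$ with $M(\beta)=I_m+B^+\{B(\beta)-B\}$, where $B^+$ is a right inverse. The root density of $M(\beta)\varepsilon$ is $U_\beta(f+\sum_j\tau_jk_j)^{1/2}$, where $U_\beta r(e)=|\det M(\beta)|^{-1/2}r(M(\beta)^{-1}e)$. The operators $U_\beta$ are unitary and strongly continuous on $L^2(de)$. Assumption~\ref{ass:base}(iii) makes $U_\beta f^{1/2}$ differentiable in $\beta$. Also, $(f+\sum_j\tau_jk_j)^{1/2}$ is differentiable in $\tau$, because the $k_j$ have compact support. So the submodel for $M(\beta)\varepsilon$ is differentiable in quadratic mean. This property passes to the statistic $u=BM(\beta)\varepsilon$, with scores replaced by their conditional expectations \citep[Proposition~A.5.5]{BKRW}. The scores are $\psi$ and $B_*k_j/f_u$.

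A function $h\in L^2$ is orthogonal to all nuisance scores if and only if $\int h\,B_*k=0$ for all $k\in\mc K$ with $\int k=0$. Equivalently, $\int h\,B_*k=c\int k$ on $\mc K$ for some constant $c$, that is, $h-c\in\mc H$. So the residual of $\psi$ from the nuisance tangent space is $\Pi_{\mc H+\R}\psi$. The other assertions are the convolution theorem and its counterpart for singular information \citep[Theorems~25.20 and~25.32, Lemma~25.25]{vdV}.
\end{proof}

We use below a standard consequence of differentiability in quadratic mean. If $\E[h(B(\beta)\varepsilon)^2]$ is bounded near $\beta_0$, then
\begin{equation}\label{eq:score}
\partial_{\beta'}\E[h(B(\beta)\varepsilon)]\big|_{\beta_0}=\E[h\psi'] .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
By Assumption~\ref{ass:gmm}(ii), the projections defining $g$ are smooth in $\beta$. A derivative of $g$ in $(u,\beta)$ of total order at most two, and of order $j$ in $\beta$, has norm at most $C(1+|u|)^{D+j}$. Write $g_t=g(u_t,\beta_0)$, $G=\E[\partial_{\beta'}g_t]$ and $\Omega=\E[g_tg_t']$. Define $\Gamma:\ell^2\to L^2$ by $\Gamma a=a'g(\cdot,\beta_0)$. Its range is dense in $\mc G$, and $\Omega=\Gamma^*\Gamma$. Differentiating $\E[g(B(\beta)\varepsilon,\beta)]=0$ and using \eqref{eq:score} gives $G=-\Gamma^*\psi$. In particular, $G$ is injective if and only if $\mc I$ is nonsingular.

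Let $Z_{t-1}$ stack the lags. Then $\hat u_t=u_t-\Delta Z_{t-1}$ with $\Delta=O_p(T^{-1/2})$, and $\max_t|\hat u_t-u_t|=o_p(1)$. The average of $\partial_{u'}g_t\otimes Z_{t-1}$ is $O_p(T^{-1/2})$. Indeed, it is an average of square-integrable martingale differences plus $\E[\partial_{u'}g_t]\otimes T^{-1}\sum_tZ_{t-1}$, and $\E Z_{t-1}=0$. Since $D+2\le2D$, a second-order expansion gives
\[
\bar g(\beta_0)=T^{-1}\textstyle\sum_tg_t+O_p(T^{-1}).
\]
The derivative bounds also give uniform convergence on $\mathbb B$ of $\bar g$ and of its Jacobian. Thus $\tilde\beta$ is consistent. As $\|\bar g(\tilde\beta)\|\le\|\bar g(\beta_0)\|$ and $G$ is injective, $r_T:=|\tilde\beta-\beta_0|+\|\Delta\|=O_p(T^{-1/2})$.

With probability tending to one, interpolating between the bounds on $g$ and on its first derivatives yields, for all $t$,
\[
\|g(\hat u_t,\tilde\beta)-g_t\|\le Cr_T^\eta(1+|u_t|)^D(1+|u_t|+|Z_{t-1}|)^\eta .
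\]
A centered iid average in a Hilbert space with a moment of order $b\in(1,2]$ is $O_p(T^{1/b-1})$. We apply this to $\partial_{\beta'}g_t$, and to $g_tg_t'$ in Hilbert--Schmidt norm. For some $\gamma>0$ we obtain $\|\hat G-G\|+\|\hat\Omega-\Omega\|=O_p(T^{-\gamma})$ and
\[
\sqrt T\bar g(\tilde\beta)=T^{-1/2}\textstyle\sum_tg_t+\hat G\sqrt T(\tilde\beta-\beta_0)+O_p(T^{-\gamma}).
\]
Let $W_\lambda=(\Omega+\lambda I)^{-1}$. Then $\|\hat W-W_{\lambda_T}\|=O_p(T^{-\gamma}\log^2T)$. By the spectral theorem, as $\lambda\downarrow0$,
\[
-G'W_\lambda\, g(\cdot,\beta_0)=\Gamma(\Gamma^*\Gamma+\lambda I)^{-1}\Gamma^*\psi\to\Pi_{\mc G}\psi\ \text{ in } L^2,\qquad G'W_\lambda G\to\mc I .
\]
All these functions have mean zero, so convergence in $L^2$ carries over to their normalized sums. Substitution in \eqref{eq:est} proves \eqref{eq:lin}. The influence function is orthogonal to the nuisance scores, and its covariance with $\psi$ is the identity. Le Cam's third lemma gives regularity.

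(i) Theorem~\ref{thm:finite} gives $\mc H=H$, and $H\subseteq\mc G$ because its elements have degree at most $D$. So $\mc H=\mc G$. As $\psi$ and the elements of $\mc G$ have mean zero, $\psi^*=\Pi_{\mc G}\psi$. If $g$ is replaced by a basis of $H(\beta)$, then $\Omega$ is nonsingular because $f_u>0$. The expansions above then give two-step GMM its usual influence function $-(G'\Omega^{-1}G)^{-1}G'\Omega^{-1}g_t$. Since $G=-\E[g_t\psi']$, this equals $\mc I^{-1}\Pi_H\psi$.

(ii) This follows in the same way from Theorem~\ref{thm:general}. Projections on increasing subspaces converge to the projection on their closed union.

(iii) For $\delta\in(0,1]$, the density $f_\delta$ satisfies Assumption~\ref{ass:base} and its image satisfies (T). Its efficient information is therefore $\mc I(f_\delta)$. For any $v$,
\[
v'\mc I(f_\delta)v=\sup_{a\in\ell^2}\{2a'G(f_\delta)v-a'\Omega(f_\delta)a\},
\]
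and the expression in braces is affine in $\delta$. The left side is thus finite, convex and lower semicontinuous on $[0,1]$. Hence it is continuous at zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Let $f_j$ be the marginal densities and $t_j=b_j'x$. Take a nonzero $\phi\in C_c^\infty(\R)$ with $0\le\phi\le\min_jf_j/2$. For each $j$ with $t_j\ne0$, replace $f_j(e)$ by
\[
f_j(e)+\phi(e)\cos(\lambda t_je)-\sum_{a=0}^{2r}\varphi_a(e)\int z^a\phi(z)\cos(\lambda t_jz)\,dz .
\]
The moments up to order $2r$ are unchanged. By the Riemann--Lebesgue lemma, this function is positive for large $\lambda$, and its Fourier transform at $\lambda t_j$ tends to $\frac12\int\phi$. So $\E\cos(\lambda x'u)$ has a positive limit.

The function $h(u)=(w'u)\sin(\lambda x'u)$ lies in $\mc G$, and $\E h^2\le|B'w|^2$. Only shocks in $S$ enter $w'u$, and only the others enter $x'u$. By \eqref{eq:score},
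\[
\E[h\psi'v]=\E[(w'\dot B\varepsilon)\sin(\lambda x'u)]+\lambda\,(x'\dot BB'w)\,\E\cos(\lambda x'u).
\]
The first term is bounded. Hence $v'\mc Iv\ge\E[h\psi'v]^2/\E h^2\to\infty$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Up to a change of coordinates and column scaling, $(L,I_n)$ is a generic $n\times2n$ matrix. So it has the complement property, and the dimensions in Assumption~\ref{ass:gmm}(ii) are locally constant.

Suppose that $\mc Iv=0$, and let $\dot\ell_i$ be the derivative of $\ell_i$ along $v$. By \eqref{eq:score}, the derivative of $\E(x'u)^3$ is annihilated by the cubics in $H$. Therefore
\[
\textstyle\sum_{i\le n}\E[\varepsilon_i^3]\,\ell_i^2\dot\ell_i\in\spn\{\ell_1^3,\dots,\ell_n^3,x_1^3,\dots,x_n^3\}.
\]
The space of cubics modulo $\spn\{\ell_i^2\ell_j:i,j\le n\}$ has dimension $\binom n3\ge n$ and is spanned by cubes of linear forms. So $x_1^3,\dots,x_n^3$ are generically independent in it, and their coefficients above vanish. Hence each $\dot\ell_i$ is proportional to $\ell_i$, and the unit diagonal forces $v=0$. Thus $\mc I$ is nonsingular, $\beta_0$ is an isolated zero, and Theorem~\ref{thm:eff}(i) applies.

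Now let $n=4$, let $\mc P_d$ be the forms of degree $d$, and let $U=\spn\{\ell_1^2,\dots,\ell_8^2\}$. We show that generically
\[
U\mc P_1=\mc P_3,\qquad \mc P_6\subseteq\mc A,\qquad\mc P_5\subseteq\mc A .
\]
Since $U\mc A\subseteq\mc A$, this gives $\mc P_d\subseteq\mc A$ for all $d\ge5$, as required. Each statement says that a polynomial matrix has full row rank, so one example for each suffices.

For the first two, take distinct $c_1,\dots,c_4>0$. The squares of the forms $\sum_i\pm x_i$ and $\sum_i\pm\sqrt{c_i}\,x_i$ span the space $U$ with basis $x_ix_j$ $(i<j)$, $d_1=\sum_ix_i^2$ and $d_2=\sum_ic_ix_i^2$. Choose eight squares that span it. Clearly $U\mc P_1=\mc P_3$. The space $U^2$ contains the quartic monomials with exponents at most two. It contains $x_i^3x_j$, as is seen from $x_ix_j(d_2-c_jd_1)$. So $U^3$ contains all sextic monomials except possibly $x_i^5x_j$ and $x_i^6$. The former are obtained from $d_1x_i^3x_j$. The latter are obtained from $d_1^{3-a}d_2^a$, $a=0,\dots,3$, by a Vandermonde determinant.

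For the third, put $b(s)=(1,s,s^2,s^3)'$ and $b_i=b(s_i)$ with eight distinct $s_i$. Let $q\in H$ be a quintic form, and let $\Phi$ be its symmetric five-linear form evaluated along the curve $b(\cdot)$. The polynomial $F(s,t)=\Phi(s,s,s,t,t)$ has bidegree at most $(9,6)$ and vanishes at all $(s_i,s_j)$. Hence $F=R(s,t)\prod_i(s-s_i)$ with $R$ of bidegree at most $(1,6)$. Symmetry of $\Phi$ gives $2\partial_sF=3\partial_tF$ on the diagonal. It follows that $R(s_i,s_i)=0$ for all eight $i$, so $R=(s-t)R_1(t)$. The same identity now gives $R_1=0$. Thus $F=0$, and by symmetry and degree,
\[
\Theta(s,a,b):=\Phi(s,s,s,s+a,s+b)=(a-b)^2\{\theta_0(s)+\theta_1(s)(a+b)+\theta_2(s)ab\}.
\]
At $b=0$, symmetry gives $\partial_s\Theta=\partial_a\Theta+4\partial_b\Theta$, that is,
\[
\theta_0'a^2+\theta_1'a^3=-6\theta_0a-\theta_1a^2+4\theta_2a^3 .
\]
So $\Theta=0$, and $\Phi$ vanishes whenever three arguments agree. Consequently $q$ vanishes at all linear combinations of $b(s)$ and $b(t)$. These fill an open subset of $\R^4$, so $q=0$.
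\end{proof}

\begin{proof}[Proof of \eqref{eq:eiv}]
The three squares span $\mc P_2$, and $\mc P_5=x_1^3\mc P_2+x_2^3\mc P_2$. So $\mc A$ contains $\mc P_d$ for all $d\ne1,3$. The three cubes are independent, and their annihilator is spanned by $u_1u_2(u_2-\beta u_1)$. By \eqref{eq:score}, the covariance of this cubic with $\psi$ is $\beta\,\E[\xi^3]$ when sixth moments are finite, as the claim following \eqref{eq:eiv} presumes.
\end{proof}

\subsection{Lemmas}

Both lemmas use the following coordinates for a nonempty set $S$. Let $z=(z_1,\dots,z_d)$ be a maximal independent subset of $\{\ell_i:i\in S\}$. Complete it to coordinates $(y,z)$ on $\R^n$ with forms $\ell_j$, $j\notin S$. Then $F_S=\{z=0\}$. For $R\subseteq S$, the algebra $\mc A_R$ contains the coordinates $y$, so
\[
\mc A_R=\R[y]\otimes\mc A_R',\qquad\mc A_R'=\mc A_R\cap\R[z].
\]
The operators in $H_R$ are therefore spanned by products $\partial_y^\alpha q(\nabla_z)$ with $q$ annihilating $\mc A_R'$. Also, $F_R$ is invariant under translations in $y$. Hence $(C_S)$ is equivalent to its part with $\alpha=0$, which is one and the same condition on each slice $\Psi(y,\cdot)$.

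\begin{lemma}\label{lem:alg}
Let $D=n+2m$. For every $S$, a polynomial that satisfies $(C_S)$ belongs to $\mc A_S$. Under the complement property, this holds for a given $D$ if and only if $D$ bounds the degrees in $H$.
\end{lemma}

\begin{proof}
Under the complement property, either $S$ spans, so that $F_S=\{0\}$ and $H_S\subseteq H$, or $\mc A_S=\R[x]$ and $H_S=\{0\}$. This gives the last assertion.

For the first, we show below that, for $S\neq\emptyset$,
\begin{equation}\label{eq:N}
N_S:=\Big(\bigcap_{j\in S}\mc A'_{S\setminus j}\Big)\Big/\mc A_S'\quad\text{vanishes in degrees above } n+2|S| .
\end{equation}
Given this, we use induction on $|S|$, starting from $\mc A_\emptyset=\R[x]$. If $P$ satisfies $(C_S)$, then $P\in\mc A_{S\setminus j}$ for all $j\in S$. Fix $y$. The homogeneous parts of $P(y,\cdot)$ of degree above $D$ lie in $\mc A_S'$ by \eqref{eq:N}. The other parts lie in $\mc A'_S$ by $(C_S)$ with $R=S$. As $y$ is arbitrary, $P\in\mc A_S$.

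The proof of \eqref{eq:N} uses the approximation argument of \citet{DS}. Let $\reg$ denote Castelnuovo--Mumford regularity of a finitely generated graded module $M$ over a polynomial ring. Call an element \emph{torsion} if a power of the irrelevant ideal kills it. We need three standard facts. Torsion elements have degree at most $\reg M$. Regularity is unchanged under finite restriction of scalars. And if the kernel $K$ of a linear form $s$ on $M$ has finite length, as it does for generic $s$, then $\reg M=\max\{\reg K,\reg M/sM\}$ \citep[Proposition~20.20]{Eis}.

\emph{Claim.} Let the linear forms $s_j$ generate the irrelevant ideal, and let $M$ be generated in degrees at most $a$. Suppose that for each $j$ there is a graded surjection $M\to M_j$ whose kernel is killed by $s_j$, with $\reg M_j\le a$. Then $\reg M\le a+1$.

We use induction on the number of variables, the case of none being clear. For generic $s$, the hypotheses pass to $M/sM$, so $\reg M/sM\le a+1$. Let $\mu\in M$ be torsion of degree above $a+1$. It vanishes in $M/sM$, so $\mu=s\mu'$, where $\mu'$ is torsion of degree above $a$. Then $\mu'$ vanishes in every $M_j$, so all $s_j$ kill it, and $\mu=0$. Thus $\reg K\le a+1$, which proves the claim.

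Now give a form of degree $r$ the degree $r/2$, and let a variable $s_i$ act as $\ell_i^2$. Then $M_S=\R[x]/\mc A_S$ is the sum of two graded modules over $\R[s_1,\dots,s_m]$, one of them shifted by $1/2$. We show by induction that $\reg M_S\le n/2+|S|$, starting from $M_\emptyset=0$.

The ring $\R[x]$ is generated over $\R[y_1^2,\dots,y_{n-d}^2,\,s_j:j\in S]$ by the squarefree monomials in $(y,z)$, which have degree at most $n/2$. We may thus compute regularity over this smaller ring. For $R\subseteq S$, the squares of the coordinates $y$ form a regular sequence on $M_R=\R[y]\otimes(\R[z]/\mc A_R')$. The quotient $\bar M_R$ by this sequence is a module over $\R[s_j:j\in S]$ with the same regularity. Since $\ell_j^2\mc A_{S\setminus j}\subseteq\mc A_S$, the kernel of $\bar M_S\to\bar M_{S\setminus j}$ is killed by $s_j$. The claim with $a=n/2+|S|-1$ completes the induction. Finally, $N_S$ embeds in $\bar M_S$ and is killed by all $s_j$, $j\in S$. So it is torsion, and \eqref{eq:N} follows.
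\end{proof}

The second lemma is an approximation result of the type known as spectral synthesis \citep{Hed}.

\begin{lemma}\label{lem:sob}
Let $a>n/2+D$. Let $\mc Q_S$ consist of all $Q\in C_c^\infty(\R^m)$ with $\partial_iQ=0$ on $\{t_i=0\}$ for every $i\in S$. Let $\mc V_S$ be the closure of $\{Q(B'x):Q\in\mc Q_S\}$ in $W^a(\R^n)$. Then every $\Psi\in W^a(\R^n)$ that satisfies $(C_S)$ belongs to $\mc V_S$.
\end{lemma}

\begin{proof}
Note that $W^a\subset C^D$. We use induction on $|S|$. Since $B'$ is injective, $\mc V_\emptyset=W^a$. Let $S\ne\emptyset$.

\emph{Step 1: separating variables.} Linear operations in $y$ preserve $(C_S)$. We may cut $\Psi$ off in $y$, expand it in a Fourier series in $y$ on a large cube, and multiply the partial sums by a cutoff supported in the cube and equal to one on the support. These approximations converge in $W^a$. It thus suffices to treat $\Psi=\phi(y)\Psi_1(z)$, where $\phi\in C_c^\infty$ and $\Psi_1\in W^a(\R^d)$ satisfies $(C_S)$.

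\emph{Step 2: away from $F_S$.} Let $\chi\in C_c^\infty(\R)$ equal one near zero. For $0<\delta\le1$, put $\chi_\delta(z)=\prod_{j\in S}\chi(\ell_j/\delta)$, which has compact support in $z$. Then
\[
1-\chi_\delta=\sum_{j\in S}\theta_j(B'x),\qquad\theta_j(t)=\{1-\chi(t_j/\delta)\}\prod_{i\in S,\,i<j}\chi(t_i/\delta).
\]
Multiplication by $\theta_j$ maps $\mc Q_{S\setminus j}$ into $\mc Q_S$, and multiplication by $\theta_j(B'x)$ is bounded on $W^a$. By induction $\Psi\in\mc V_{S\setminus j}$. Hence $(1-\chi_\delta)\Psi\in\mc V_S$.

\emph{Step 3: a polynomial approximation near $F_S$.} Let $U\subset\R^d$ be an open ball containing the support of $\chi_1$. There is a polynomial $P_\delta$ of degree below $\lceil a\rceil$ with
\begin{equation}\label{eq:BH}
\|\Psi_1(\delta\,\cdot)-P_\delta\|_{W^a(U)}\le C\delta^{a-d/2}.
\end{equation}
Indeed, the homogeneous Sobolev seminorm of order $a$ of $\Psi_1(\delta\,\cdot)$ is $O(\delta^{a-d/2})$. It bounds the $W^a$ norm of the part with frequencies above one. It also bounds the supremum of each derivative of order $\lceil a\rceil$ of the remaining part, whose Taylor polynomial we take for $P_\delta$.

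Let $\Lambda$ send a function of $z$ to the restrictions to $U$ of the left sides of $(C_S)$, with $q$ running through homogeneous bases. By Sobolev embedding, $\Lambda$ is bounded from $W^a(U)$ to a finite product of spaces of bounded functions. It annihilates $\Psi_1(\delta\,\cdot)$, so $\|\Lambda P_\delta\|\le C\delta^{a-d/2}$. On the finite-dimensional space of polynomials of degree below $\lceil a\rceil$, the distance from $P$ to $\ker\Lambda$ is at most $C\|\Lambda P\|$. We may therefore assume $\Lambda P_\delta=0$ in \eqref{eq:BH}. Then $P_\delta$ satisfies $(C_S)$, and Lemma~\ref{lem:alg} gives $P_\delta\in\mc A_S$.

Consequently $P_\delta(z/\delta)=Q_0(B'x)$ for a polynomial $Q_0$ with no monomial linear in any $t_i$, $i\in S$. Multiply $Q_0$ by $\prod_{j\in S}\chi(t_j/\delta)$, by $\phi$ as a function of the variables $t_j$ that correspond to $y$, and by $\prod_{i\le m}\chi(t_i/K)$ with $K$ large. The product lies in $\mc Q_S$. Hence $\phi(y)\chi_\delta(z)P_\delta(z/\delta)\in\mc V_S$.

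\emph{Step 4: the remainder.} By Steps 2 and 3, $\Psi-\phi R_\delta\in\mc V_S$, where $R_\delta=\chi_\delta\{\Psi_1-P_\delta(\cdot/\delta)\}$. Rescaling \eqref{eq:BH} gives $\|R_\delta\|_{W^a}\le C$ and $\|R_\delta\|_{L^2(dz)}\le C\delta^a$. So $\phi R_\delta\to0$ weakly in $W^a(\R^n)$ as $\delta\downarrow0$. A closed subspace is weakly closed, and therefore $\Psi\in\mc V_S$.
\end{proof}

\end{document}
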